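\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\A}{\bv{A}}\newcommand{\Q}{\bv{Q}}\newcommand{\T}{\bv{T}}
\newcommand{\bU}{\bv{U}}\newcommand{\V}{\bv{V}}\newcommand{\W}{\bv{W}}
\newcommand{\bS}{\bv{S}}\newcommand{\N}{\bv{N}}\newcommand{\E}{\bv{E}}
\newcommand{\bG}{\bv{G}}\newcommand{\I}{\bv{I}}\newcommand{\X}{\bv{X}}
\newcommand{\Y}{\bv{Y}}\newcommand{\M}{\bv{M}}\newcommand{\bP}{\bv{P}}
\newcommand{\q}{\bv{q}}\newcommand{\e}{\bv{e}}\newcommand{\x}{\bv{x}}
\newcommand{\y}{\bv{y}}\newcommand{\z}{\bv{z}}\newcommand{\w}{\bv{w}}
\newcommand{\ba}{\bv{a}}\newcommand{\bb}{\bv{b}}\newcommand{\br}{\bv{r}}
\newcommand{\bu}{\bv{u}}\newcommand{\ph}{\boldsymbol{\phi}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\mach}{\epsilon_{\mathrm{mach}}}
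\newcommand{\lmin}{\lambda_{\min}}\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\mv}{mv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{requirement}{Requirement}

\title{Optimal Error Bounds for Lanczos Matrix Function \\ Approximation in Finite Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In exact arithmetic, $k$ steps of the Lanczos method approximate $f(\A)\x$ to within $2\delta_k\norm{\x}$, where $\delta_k$ is the least uniform error of a polynomial of degree $<k$ approximating $f$ on the eigenvalue range of $\A$. Musco, Musco, and Sidford proved that with logarithmically many bits of precision the error is at most $7k\,\delta_k\norm{\x}$, plus a small rounding term.

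We replace $7k$ by the optimal constant $2$, keeping the same order of precision and runtime. For the unmodified algorithm this holds whenever $f$ varies little on a tiny interval around each eigenvalue, and in particular for every H\"older continuous $f$. Some such condition is necessary: at arbitrarily high precision, round-to-nearest arithmetic can lose a factor $\Omega(\sqrt{k})$ on a step function, and this is the worst case. If the output is assembled using $k$ additional inner products, the constant $2$ holds for every bounded $f$.

We also extend Greenbaum's theorem on the error of conjugate gradients to all Lipschitz functions. Up to an additive rounding term, the error norm of finite precision Lanczos \emph{equals} that of exact Lanczos on one larger matrix, independent of $f$, whose eigenvalues lie close to those of $\A$. Bounds that exploit the eigenvalue distribution therefore carry over with their constants.
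\end{abstract}

\section{Introduction}

Given a symmetric $\A\in\R^{n\times n}$, a vector $\x\neq\bv{0}$, and a scalar function $f$, the Lanczos method \cite{Lan50} approximates $f(\A)\x$ from a small number of products with $\A$. It is the usual way to apply the exponential, square root, logarithm, or sign of a large symmetric matrix \cite{Hig08}.

After $k$ steps the method has built a basis $\Q\in\R^{n\times k}$ of a Krylov subspace and a tridiagonal $\T\in\R^{k\times k}$, and it returns $\y=\norm{\x}\,\Q f(\T)\e_1$. In exact arithmetic $\Q$ has orthonormal columns, and
\begin{align}\label{eq:exact}
\norm{f(\A)\x-\y}\le 2\norm{\x}\cdot\min_{\deg p<k}\ \sup_{t\in[\lmin,\lmax]}|f(t)-p(t)|,
\end{align}
where $\lmin$ and $\lmax$ are the extreme eigenvalues of $\A$. On a floating point computer the columns of $\Q$ can be far from orthogonal, or even linearly dependent. We determine how much of \eqref{eq:exact} survives.

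\section{Our contributions}

Fix $0<\eta\le\norm{\A}$ and $0<\epsilon\le1$, and set
\begin{align*}
\cI=[\lmin-\eta,\lmax+\eta],\qquad
\delta_k=\min_{\deg p<k}\ \sup_{\cI}|f-p|,\qquad
B=\log_2\frac{2nk\norm{\A}}{\epsilon\eta}.
\end{align*}
Musco, Musco, and Sidford \cite[Theorem 1]{MMS18}, building on Druskin and Knizhnerman \cite{DK91}, proved that if $|f|\le C$ on $\cI$, then $O(B)$ bits of precision suffice for
\begin{align}\label{eq:mms}
\norm{f(\A)\x-\y}\le(7k\,\delta_k+\epsilon C)\norm{\x}.
\end{align}
A recent survey still records this factor of order $k$ \cite[Section 5.1.4]{Sur26}. It comes from an estimate of $\norm{\Q}$, and the same proof gives $O(\sqrt{k})$ if one uses $\norm{\Q}_F\approx\sqrt k$. We know of no earlier bound for general $f$ with a factor independent of $k$.

\subsection{General function approximation in finite precision}

Along with the standard output $\y$ we consider a \emph{swept output} $\hat\y$, defined in Algorithm \ref{alg:lanczos}. It uses the same $\Q$ and $\T$, costs $k$ more inner products, and equals $\y$ in exact arithmetic.

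\begin{theorem}[Optimal Function Approximation in Finite Precision]\label{thm:main}
There is an absolute constant $c$ with the following property. Let $|f|\le C$ on $\cI$, and let
\begin{align*}
\omega=\max_{i}\ \sup\big\{|f(s)-f(t)|\;:\;s,t\in[\lambda_i(\A)-\eta,\lambda_i(\A)+\eta]\big\}.
\end{align*}
After $k$ iterations with at least $cB$ bits of precision, the outputs of Algorithm \ref{alg:lanczos} satisfy
\begin{align}
\norm{f(\A)\x-\y}&\le\Big(2\delta_k+(\sqrt k-1)\min\{\omega/2,\ \delta_k\}+\epsilon C\Big)\norm{\x},\label{eq:main-a}\\
\norm{f(\A)\x-\hat\y}&\le(2\delta_k+\epsilon C)\norm{\x}.\label{eq:main-b}
\end{align}
Both bounds remain true if $\delta_k$ is measured only on the set $\mathcal S\subseteq\cI$ of points within $\eta/2$ of an eigenvalue of $\A$ or of $\T$. Either output takes $O(\mv(\A)k+k^2B+kB^2)$ operations, where $\mv(\A)\ge n$ is the cost of a product with $\A$.
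\end{theorem}

The precision depends on $\eta$ only through $\log(1/\eta)$, so a little continuity makes the $\omega$ term disappear. For H\"older continuous $f$, the unmodified algorithm satisfies \eqref{eq:exact} itself, on the unextended interval, up to $\epsilon C\norm{\x}$ (Corollary \ref{cor:holder}). A large $\omega$ means that $f(\A)$ is ill conditioned: moving one eigenvalue by at most $\eta$ can change it by about $\omega/2$.

For the swept output we also find the exact order of the rounding error due to the Lanczos recurrence. It grows as $k^{5/2}$ (Corollary \ref{cor:explicit} and Claim \ref{claim:rounding}). The corresponding term for the standard output in \cite[Lemma 11]{MMS18} grows as $k^4$.

\subsubsection{Techniques and comparison to prior work}

We start from Paige's local error analysis \cite{Pai76,Pai80}. We also use a matrix $\V$ with $\norm{\V}\le1$ that Paige attaches to any sequence of unit vectors \cite{Pai09}. He showed that it nearly obeys the Lanczos recurrence, and used it to study eigenproblems and linear systems \cite{Pai10,Pai19}. The swept output applies $\V$ in place of $\Q$, by the backward sweep that Bj\"orck and Paige use for modified Gram--Schmidt \cite{BP92}. With these tools, \eqref{eq:main-b} follows much as \eqref{eq:exact} does.

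The standard output needs a new argument. Chen \cite{Che26} recently extended $\V$ to the exact Lanczos basis of a slightly perturbed direct sum of copies of $\A$, which gives an explicit form of Greenbaum's backward error theorem \cite{Gre89}. One recovers $\Q$ by adding up the blocks of that basis. This map has norm $\sqrt{k+1}$ (see also \cite{Kny26}), so using it directly loses the same factor as using $\norm{\Q}$.

Our main step, Lemma \ref{lem:key}, compares the two errors without bounding this map. Their squared norms differ, up to rounding, by a single inner product. When we expand it in the eigenvectors of $\T$, every leading term contains the residual of a Ritz pair multiplied by the loss of orthogonality against the same Ritz vector. Paige proved that this product always has the size of a rounding error \cite{Pai80}.

\subsection{Non-uniform approximation in finite precision}

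Greenbaum \cite{Gre89} bounded the error of finite precision conjugate gradients by the error of exact conjugate gradients on a matrix with clustered eigenvalues. Related bounds are known for the exponential and for piecewise analytic functions, through reductions to linear systems \cite{DGK98,CGMM22}. The conclusion of \cite{MMS18} raises the question of such spectrum-dependent guarantees for other functions. We prove a two-sided comparison with no multiplicative loss.

\begin{theorem}[Equality of Errors]\label{thm:transfer}
Fix a $k$-step run of Algorithm \ref{alg:lanczos} with at least $cB$ bits of precision, and let $\bar\x=(\x,\bv0,\ldots,\bv0)\in\R^{(k+1)n}$. There is a symmetric $\bar\A$ with $\norm{\bar\A-\I_{k+1}\otimes\A}\le\eta$ such that, for every $j\le k$ and every $f$ that is bounded by $C$ and $(C/\eta)$-Lipschitz on $\cI$,
\begin{align*}
\Big|\,\norm{f(\A)\x-\y_j}-\norm{f(\bar\A)\bar\x-\bar\y_j}\,\Big|\le\epsilon C\norm{\x}.
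\end{align*}
Here $\y_j$ is the computed standard output after $j$ steps, and $\bar\y_j$ is the output of $j$ steps of exact Lanczos on $\bar\A$ and $\bar\x$.
\end{theorem}

The matrix $\bar\A$ is essentially Chen's. The new statement is the equality of the errors.

\subsection{Lower bound}

The constant $2$ is optimal even in exact arithmetic (Section \ref{sec:exact}). One might still hope to drop the $\omega$ term from \eqref{eq:main-a}. Extra precision does not make this possible.

\begin{theorem}[Lower Bound for Discontinuous Functions]\label{thm:lb}
For every $k\ge2$ and every integer $\ell\ge c\log_2k$, there are a symmetric $\A$ of order $3k+2$, a unit vector $\x$, and a step function $f:\R\to\{0,1\}$ with the following property. In binary arithmetic with $\ell$-bit significands, rounding to nearest, and sums evaluated from left to right, $\A$ and $\x$ are exactly representable and the standard output satisfies
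\begin{align*}
\norm{f(\A)\x-\y}\ge\sqrt k/6-2.
\end{align*}
\end{theorem}

Here $\delta_k\le1/2$, $\omega\le1$, and $C=1$. The coefficient $\sqrt k-1$ in \eqref{eq:main-a} is therefore optimal up to a constant, and for the standard output and arbitrary bounded $f$ the right factor in \eqref{eq:mms} is $\Theta(\sqrt k)$.

\section{Notation and linear algebra preliminaries}

\textbf{Notation}\hspace{.5em} Matrices and vectors are bold. We write $\norm{\cdot}$ for the Euclidean and spectral norms, $\norm{\cdot}_F$ for the Frobenius norm, $\Lambda(\M)$ for the set of eigenvalues of $\M$, and $\up(\M)$ for its strictly upper triangular part.

\medskip\noindent\textbf{Polynomials}\hspace{.5em} By Markov's inequality, if $\deg p<k$ and $|p|\le M$ on an interval $\mathcal J$, then $|p'|\le2k^2M/|\mathcal J|$ on $\mathcal J$.

\medskip\noindent\textbf{Matrix Functions}\hspace{.5em} For $s\ne t$ let $g[s,t]=(g(s)-g(t))/(s-t)$. The values $g[t,t]$ may be chosen freely, and are $0$ unless we say otherwise. For symmetric $\M_1,\M_2$ with spectral projectors $\bv\Pi_s,\bv\Pi'_t$, define
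\begin{align*}
\cD_g(\Y)=\sum_{s\in\Lambda(\M_1)}\ \sum_{t\in\Lambda(\M_2)}g[s,t]\,\bv\Pi_s\Y\bv\Pi'_t.
\end{align*}
The pair $(\M_1,\M_2)$ will be clear from context. In the two eigenbases $\cD_g$ is an entrywise multiplication, which gives the standard facts
\begin{align}\label{eq:dd}
g(\M_1)\X-\X g(\M_2)=\cD_g(\M_1\X-\X\M_2),\qquad
\norm{\cD_g(\Y)}_F\le\max_{s,t}|g[s,t]|\cdot\norm{\Y}_F.
\end{align}
In particular, if $g$ is $L$-Lipschitz on $\Lambda(\M_1)\cup\Lambda(\M_2)$ and the matrices have the same size, then
\begin{align}\label{eq:lip}
\norm{g(\M_1)-g(\M_2)}_F\le L\norm{\M_1-\M_2}_F.
\end{align}

\section{The Lanczos method in exact arithmetic}\label{sec:exact}

Apart from its last line, Algorithm \ref{alg:lanczos} is the algorithm studied in \cite{MMS18}.

\begin{algorithm}[ht]
\caption{Lanczos Method with Standard and Swept Outputs}\label{alg:lanczos}
{\bf input}: symmetric $\A$, vector $\x$, function $f$, iteration count $k$
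\begin{algorithmic}[1]
\STATE $\q_0\gets\bv0$, \ $\q_1\gets\x/\norm{\x}$, \ $\beta_1\gets0$
\FOR{$j=1,\ldots,k$}
\STATE $\w\gets\A\q_j-\beta_j\q_{j-1}$, \ $\alpha_j\gets\langle\w,\q_j\rangle$, \ $\w\gets\w-\alpha_j\q_j$, \ $\beta_{j+1}\gets\norm{\w}$
\STATE leave the loop if $\beta_{j+1}=0$; otherwise $\q_{j+1}\gets\w/\beta_{j+1}$
\ENDFOR
\STATE $\T\gets$ symmetric tridiagonal with diagonal $\alpha_1,\ldots,\alpha_k$ and off-diagonal $\beta_2,\ldots,\beta_k$
\STATE $\z\gets f(\T)\e_1$
\STATE \emph{standard output:} $\y\gets\norm{\x}\sum_jz_j\q_j$
\STATE \emph{swept output:} $\w\gets\bv0$; \ for $j=k,\ldots,1$ set $\w\gets\w+(z_j-\langle\w,\q_j\rangle)\q_j$; \ $\hat\y\gets\norm{\x}\w$
\end{algorithmic}
\end{algorithm}

Write $\Q=[\q_1,\ldots,\q_k]$ and $\bb=\beta_{k+1}\q_{k+1}$.\footnote{If the loop stops after $k'<k$ steps, then $\bb=\bv0$ and $\Q,\T$ have $k'$ columns. Our arguments apply to these smaller matrices. Every rank one boundary term below then vanishes, so Lemma \ref{lem:poly} applies to polynomials of any degree.} In exact arithmetic,
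\begin{align}\label{eq:exactrec}
\A\Q-\Q\T=\bb\e_k^T,\qquad\Q^T\Q=\I,\qquad\Q^T\bb=\bv0.
\end{align}
Conversely, if \eqref{eq:exactrec} holds for a symmetric tridiagonal $\T$ with positive off-diagonal entries, then exact Lanczos started at $\Q\e_1$ produces $\Q$ and $\T$.

\begin{lemma}[Application of Polynomials]\label{lem:poly}
Let $\T$ be symmetric tridiagonal and suppose $\A\X-\X\T=\bu\e_k^T+\Y$. Let $\deg p<k$, set $p[t,t]=p'(t)$, and suppose $|p[s,t]|\le L$ on $\Lambda(\A)\times\Lambda(\T)$. Then
$\norm{p(\A)\X\e_1-\X p(\T)\e_1}\le L\norm{\Y}_F$.
\end{lemma}
\begin{proof}
The polynomial $p[s,\cdot]$ has degree at most $k-2$, so $\e_k^Tp[s,\T]\e_1=0$. Hence $\cD_p(\bu\e_k^T)\e_1=\bv0$, and \eqref{eq:dd} gives the bound.
\end{proof}

By the lemma, the exact error for a unit vector $\x$ is $g(\A)\q_1-\Q g(\T)\e_1$ with $g=f-p$. Both terms have norm at most $\sup_{[\lmin,\lmax]}|g|$, which proves \eqref{eq:exact}.

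To see that $2$ is optimal, let $\A$ be the adjacency matrix of a path on $k+1$ vertices and let $\x=\e_1$. Then $\T$ is the leading $k\times k$ block of $\A$, and the two have no common eigenvalue. Take a piecewise linear $f$ with $|f|\le1$ that equals $1$ on $\Lambda(\A)$ and $-1$ on $\Lambda(\T)$. The error is $2$, while $\delta_k\le1$.

\section{Finite precision preliminaries}

We use the model of \cite{MMS18}, with relative precision $\mach$ and no overflow or underflow.

\begin{requirement}\label{req1}
The operations $+,-,\times,\div,\sqrt{\cdot}$ and the evaluation of $f$ each take unit time and have relative error at most $\mach$.
\end{requirement}
\begin{requirement}\label{req2}
A computed product $\A\w$ has error at most $2n^{3/2}\mach\norm{\A}\norm{\w}$.
\end{requirement}

Having $cB$ bits means that these hold with $\mach=2^{-cB}$. As in \cite{MMS18}, $f(\T)\e_1$ is computed from the eigendecomposition algorithm of Gu and Eisenstat \cite{GE95}.

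\section{Lanczos in finite precision}

\subsection{Starting point: Paige's results}

From now on $\alpha_j,\beta_j,\T$ are the computed quantities and $\tilde\q_j$ are the stored vectors.

\begin{theorem}[Local Errors, \cite{Pai76}]\label{thm:paige}
There is an absolute constant $c_1$ such that, if $\nu=c_1n^{3/2}\mach\le1/(2k)$, then every stored vector has $|\norm{\tilde\q_j}-1|\le\nu$, and for $j\le k$ we have $|\alpha_j|,\beta_{j+1}\le2\norm{\A}$ and
\begin{align*}
\norm{\A\tilde\q_j-\beta_j\tilde\q_{j-1}-\alpha_j\tilde\q_j-\beta_{j+1}\tilde\q_{j+1}}\le\nu\norm{\A},\qquad
\beta_{j+1}|\tilde\q_j^T\tilde\q_{j+1}|\le\nu\norm{\A}.
\end{align*}
\end{theorem}

Chen \cite[Section 3]{Che26} gives a self-contained proof with extra factors polynomial in $k$, which is enough for Theorems \ref{thm:main} and \ref{thm:transfer}.

For the analysis we normalize exactly. Let $\q_j=\tilde\q_j/\norm{\tilde\q_j}$, define $\Q$ and $\bb$ from these vectors, and let $\gamma=8\nu\norm{\A}$. Then $\norm{\Q}\le\sqrt k$ and
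\begin{align}\label{eq:rec}
\A\Q-\Q\T=\bb\e_k^T+\E,\qquad\norm{\E\e_j}\le\gamma,\qquad\beta_{j+1}|\q_j^T\q_{j+1}|\le\gamma\qquad(j\le k).
\end{align}
The loss of orthogonality is recorded by $\bU=\up(\Q^T\Q)$ and $\br=\Q^T\bb$. Note that $\Q^T\Q=\I+\bU+\bU^T$ and $\norm{\bU}\le k$.

\begin{lemma}[Loss of Orthogonality, \cite{Pai76,Pai80}]\label{lem:comm}
We have $\T\bU-\bU\T=\br\e_k^T+\N$, where
\begin{align*}
\N=\up(\Q^T\E)-\up(\E^T\Q)+\bv D,
\end{align*}
$\bv D$ is diagonal with $\norm{\bv D}\le2\gamma$, and $\norm{\N}_F\le2k\gamma$. If $\ph_1,\ldots,\ph_k$ are orthonormal eigenvectors of $\T$, then
\begin{align}\label{eq:paige}
\sum_{i=1}^k|\ph_i^T\br|\,|\e_k^T\ph_i|\le2k^{3/2}\gamma.
\end{align}
\end{lemma}
\begin{proof}
Let $\X=\T\bU-\bU\T$, which is upper triangular. Multiply \eqref{eq:rec} by $\Q^T$ and use the symmetry of $\Q^T\A\Q$ to get
\begin{align*}
\X-\X^T=\T\Q^T\Q-\Q^T\Q\T=\br\e_k^T-\e_k\br^T+\Q^T\E-\E^T\Q.
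\end{align*}
This determines $\up(\X)$. The $j$th diagonal entry of $\X-\br\e_k^T$ is $\beta_j\q_{j-1}^T\q_j-\beta_{j+1}\q_j^T\q_{j+1}$. So $\N$ has the stated form, and each of its entries is at most $2\gamma$ in magnitude. Since $\ph_i^T\X\ph_i=0$, we have $(\ph_i^T\br)(\e_k^T\ph_i)=-\ph_i^T\N\ph_i$. Finally, $\sum_i|\ph_i^T\N\ph_i|\le\sqrt k\norm{\N}_F$.
\end{proof}

\subsection{A contraction that obeys the recurrence}

Following \cite{Pai09,Pai10}, define
\begin{align*}
\W=(\I+\bU)^{-1},\qquad\V=\Q\W,\qquad\bS=\bU\W=\I-\W,\qquad\bP_j=\I-\q_j\q_j^T.
\end{align*}
Since $\Q^T\Q+\bU^T\bU=(\I+\bU)^T(\I+\bU)$,
\begin{align}\label{eq:iso}
\V^T\V+\bS^T\bS=\I.
\end{align}
Thus $\norm{\V},\norm{\bS}\le1$ and $\norm{\W}\le2$, for any sequence of unit vectors. Because $\bS$ is strictly upper triangular, we also have $\V\e_1=\q_1$, $\V^T\q_1=\e_1$, and $\e_k^T\W=\e_k^T$.

The identity $\V(\I+\bU)=\Q$ says that the columns of $\V$ satisfy $\bv v_j=(\I-\sum_{l<j}\bv v_l\q_l^T)\q_j$. Induction on $j$ gives
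\begin{align}\label{eq:proj}
\I-\sum_{l<j}\bv v_l\q_l^T=\bP_1\cdots\bP_{j-1},\qquad\bv v_j=\bP_1\cdots\bP_{j-1}\q_j.
\end{align}
Hence $\V\z=z_1\q_1+\bP_1(z_2\q_2+\bP_2(\cdots))$, which is the sweep in Algorithm \ref{alg:lanczos}. The next lemma shows that passing from $\Q$ to $\V$ costs only a constant factor over the bound $\norm{\E}_F\le\sqrt k\gamma$.

\begin{lemma}[Recurrence for $\V$]\label{lem:V}
$\A\V-\V\T=\hat\bb\e_k^T+\bG$, where $\hat\bb=\bb-\V\br$ and $\norm{\bG}_F\le7\sqrt k\,\gamma$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:comm},
\begin{align}\label{eq:W}
\T\W-\W\T=-\W(\T\bU-\bU\T)\W=-\W\br\e_k^T-\W\N\W.
\end{align}
Since $\A\V-\V\T=(\A\Q-\Q\T)\W+\Q(\T\W-\W\T)$, the identity holds with
\begin{align*}
\bG=(\E-\V\N)\W=\big(\E-\V\up(\Q^T\E)\big)\W-\V\bv D\W+\V\up(\E^T\Q)\W.
\end{align*}
By \eqref{eq:proj}, column $j$ of $\E-\V\up(\Q^T\E)$ is $\bP_1\cdots\bP_{j-1}\E\e_j$. So the first term has Frobenius norm at most $2\sqrt k\gamma$. The second has Frobenius norm at most $4\sqrt k\gamma$.

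For the third, let $\Q_{>j}=[\q_{j+1},\ldots,\q_k]$ and let $\W_{>j}$ be the matching trailing principal block of $\W$. Apart from leading zeros, row $j$ of $\up(\E^T\Q)\W$ is $(\E\e_j)^T\Q_{>j}\W_{>j}$. By triangularity, $\Q_{>j}\W_{>j}$ is the matrix $\V$ of the sequence $\q_{j+1},\ldots,\q_k$, so its norm is at most $1$. Each row thus has norm at most $\gamma$, and the third term contributes at most $\sqrt k\gamma$.
\end{proof}

\begin{corollary}[Explicit Bound for the Sweep]\label{cor:explicit}
Let the interval $\mathcal J$ contain $\Lambda(\A)\cup\Lambda(\T)$, let $|f|\le C$ on $\mathcal J$, and let $\delta=\min_{\deg p<k}\sup_{\mathcal J}|f-p|$. Then
\begin{align*}
\norm{f(\A)\q_1-\V f(\T)\e_1}\le2\delta+28\,k^{5/2}\gamma\,C/|\mathcal J|.
\end{align*}
\end{corollary}
\begin{proof}
The optimal $p$ has $|p|\le2C$ and so $|p'|\le4k^2C/|\mathcal J|$ on $\mathcal J$. Apply Lemmas \ref{lem:poly} and \ref{lem:V} to $p$, and use $\norm{\V}\le1$ for $f-p$.
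\end{proof}

We will also need Chen's construction. Appendix \ref{app:lift} proves it in our notation.

\begin{lemma}[Exact Model, after {\cite[Section 5]{Che26}}]\label{lem:lift}
There are a symmetric $\bar\A$ with $\norm{\bar\A-\I_{k+1}\otimes\A}_F\le30k^2\gamma$, a matrix $\bar\Q$, and a vector $\bar\bb$ such that
\begin{align*}
\bar\A\bar\Q-\bar\Q\T=\bar\bb\e_k^T,\qquad\bar\Q^T\bar\Q=\I,\qquad\bar\Q^T\bar\bb=\bv0.
\end{align*}
The first $n$ rows of $\bar\Q$ form $\V$, and $\bar\Q\e_1=\e_1\otimes\q_1$.
\end{lemma}

As $\T=\bar\Q^T\bar\A\bar\Q$, every eigenvalue of $\T$ lies within $30k^2\gamma$ of $[\lmin,\lmax]$.

\subsection{The error of the standard output}

The next lemma is the core of the paper. If $\Q$ is replaced by $\bar\Q$ and $\ba$ by $\e_1\otimes\ba$, then $\norm{\ba-\Q\z}^2$ becomes the expression in parentheses in \eqref{eq:key}.

\begin{lemma}[Loss of Orthogonality Preserves the Error Norm]\label{lem:key}
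Let $g$ be bounded by $M$ and $L$-Lipschitz on $\Lambda(\A)\cup\Lambda(\T)$. Put $\ba=g(\A)\q_1$, $\z=g(\T)\e_1$, and $\rho=k^{3/2}\gamma L$. Then
\begin{align}\label{eq:key}
\Big|\,\norm{\ba-\Q\z}^2-\big(\norm{\ba}^2+\norm{\z}^2-2\ba^T\V\z\big)\Big|\le38\rho M+56\rho^2.
\end{align}
In particular, $\norm{g(\A)\q_1-\Q g(\T)\e_1}\le2M+10\rho$.
\end{lemma}
\begin{proof}
Let $\w=\V^T\ba-\z$, so $\norm{\w}\le2M$. From $\norm{\Q\z}^2=\norm{\z}^2+2\z^T\bU\z$ and $\Q=\V+\V\bU$ we get
\begin{align}\label{eq:cross}
\norm{\ba-\Q\z}^2=\norm{\ba}^2+\norm{\z}^2-2\ba^T\V\z-2\w^T\bU\z.
\end{align}
Neither $\w$ nor $\bU\z$ need be small. We show that their inner product is.

\medskip\noindent\textbf{Isolating the boundary terms.}
Since $\q_1^T\V=\e_1^T$ and $\bU\e_1=\bv0$,
\begin{align*}
\w^T=\q_1^T\big(g(\A)\V-\V g(\T)\big),\qquad-\bU\z=\big(g(\T)\bU-\bU g(\T)\big)\e_1.
\end{align*}
Apply \eqref{eq:dd} to the pair $(\A,\T)$ with Lemma \ref{lem:V}, and to the pair $(\T,\T)$ with Lemma \ref{lem:comm}. This gives $\w=\w_0+\w_1$ and $-\bU\z=\bu_0+\bu_1$, where
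\begin{align*}
\w_0^T=\q_1^T\cD_g(\hat\bb\e_k^T),\quad\norm{\w_1}\le7\sqrt k\gamma L,\qquad
\bu_0=\cD_g(\br\e_k^T)\e_1,\quad\norm{\bu_1}\le2k\gamma L.
\end{align*}
Therefore $-\w^T\bU\z=\w_0^T\bu_0+\w_0^T\bu_1-\w_1^T\bU\z$. Using $\norm{\w_0}\le2M+7\rho$ and $\norm{\bU\z}\le kM$,
\begin{align}\label{eq:easy}
|\w_0^T\bu_1|+|\w_1^T\bU\z|\le2\rho(2M+7\rho)+7\rho M=11\rho M+14\rho^2.
\end{align}

\noindent\textbf{The product of the boundary terms.}
Let $\T\ph_i=\theta_i\ph_i$ with the $\ph_i$ orthonormal, and put $g_i(t)=g[t,\theta_i]$. By the definition of $\cD_g$,
\begin{align*}
\w_0^T\ph_i=\big(\q_1^Tg_i(\A)\hat\bb\big)(\e_k^T\ph_i),\qquad
\ph_i^T\bu_0=(\ph_i^T\br)\big(\e_k^Tg_i(\T)\e_1\big).
\end{align*}
Hence
\begin{align}\label{eq:expand}
\w_0^T\bu_0=\sum_{i=1}^k(\ph_i^T\br)(\e_k^T\ph_i)\cdot\q_1^T\big[g_i(\A)\,\hat\bb\e_k^T\,g_i(\T)\big]\e_1.
\end{align}
The coefficients are exactly the products in \eqref{eq:paige}. To bound the bracket, use Lemma \ref{lem:V} in the form $\hat\bb\e_k^T=(\A-\theta_i\I)\V-\V(\T-\theta_i\I)-\bG$. The bracket becomes
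\begin{align*}
\big(g(\A)-g(\theta_i)\I\big)\V g_i(\T)-g_i(\A)\V\big(g(\T)-g(\theta_i)\I\big)-g_i(\A)\bG g_i(\T).
\end{align*}
As $|g_i|\le L$ on both spectra, its norm is at most $4ML+7\sqrt k\gamma L^2$. So \eqref{eq:paige} and \eqref{eq:expand} give $|\w_0^T\bu_0|\le8\rho M+14\rho^2$.

Adding \eqref{eq:easy} gives $|\w^T\bU\z|\le19\rho M+28\rho^2$, and \eqref{eq:key} follows from \eqref{eq:cross}. Since $\norm{\V}\le1$, we conclude that $\norm{\ba-\Q\z}^2\le4M^2+38\rho M+56\rho^2\le(2M+10\rho)^2$.
\end{proof}

\subsection{Completing the analysis}

It remains to account for the last three lines of Algorithm \ref{alg:lanczos} and for functions that are not Lipschitz. The following lemma is proved in Appendix \ref{app:post}.

\begin{lemma}[Post-Processing]\label{lem:post}
Suppose $\xi=k^5n^{3/2}\mach$ is below a sufficiently small absolute constant. There is a symmetric $\hat\T$ with $\norm{\hat\T-\T}_F=O(\xi\norm{\T})$ such that the computed outputs satisfy
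\begin{align*}
\big\|\y/\norm{\x}-\Q f(\hat\T)\e_1\big\|+\big\|\hat\y/\norm{\x}-\V f(\hat\T)\e_1\big\|=O\big(\xi\norm{f(\hat\T)}\big).
\end{align*}
The last three lines take $O(nk+k^2\log(1/\mach)+k\log^2(1/\mach))$ operations.
\end{lemma}

In the next two proofs we use homogeneity to take $\norm{\A}=\norm{\x}=C=1$. Call a quantity \emph{negligible} if its norm is at most $2^{c_0B}\mach$ for an absolute constant $c_0$ that does not depend on $c$. Each of $2,n,k,1/\epsilon,1/\eta$ is at most $2^B$, so multiplying by fixed powers of these preserves negligibility. The quantities $\gamma$, $\xi$, $\hat\T-\T$, and $\q_1-\x$ are negligible. We choose $c$ last, so that all the negligible quantities below are smaller than any required fixed power of $2^{-B}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The runtime follows from Lemma \ref{lem:post}. By Lemma \ref{lem:lift}, $\mathcal S\subseteq\cI$, so it suffices to treat the version where $\delta_k$ is measured on $\mathcal S$. Let $p$ attain $\delta_k$ and put $g=f-p$. Then $\delta_k\le1$ and $|p|\le2$ on $\mathcal S$.

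For every $t\in\Lambda(\A)\cup\Lambda(\T)\cup\Lambda(\hat\T)$ we have $[t-\eta/4,t+\eta/4]\subseteq\mathcal S$. Any two such eigenvalues satisfy
\begin{align}\label{eq:Lp}
|p[s,t]|\le L_p:=16k^2/\eta,
\end{align}
where $p[t,t]=p'(t)$. This follows from Markov's inequality if $|s-t|\le\eta/4$, and from $|p|\le2$ otherwise. By Lemma \ref{lem:poly}, applied with \eqref{eq:rec} or Lemma \ref{lem:V}, and by \eqref{eq:lip}, the vector $p(\A)\q_1-\X p(\hat\T)\e_1$ is negligible for both $\X=\Q$ and $\X=\V$. By Lemma \ref{lem:post}, the errors of $\y$ and $\hat\y$ are therefore, up to negligible terms,
\begin{align}\label{eq:reduced}
g(\A)\q_1-\Q g(\hat\T)\e_1\qquad\text{and}\qquad g(\A)\q_1-\V g(\hat\T)\e_1.
\end{align}
The second has norm at most $2\delta_k$, which proves \eqref{eq:main-b}.

\medskip\noindent\textbf{Close pairs of eigenvalues.}
Let $\Sigma=\Lambda(\A)\cup\Lambda(\hat\T)$ and $\tau=\epsilon\eta/(16k^{5/2})$. We claim that distinct $s,t\in\Sigma$ with $|s-t|\le\tau$ lie within $\eta$ of a common eigenvalue of $\A$. This is clear if one of them is in $\Lambda(\A)$. Otherwise take an eigenvector of $\hat\T$ for each, and a unit vector $\bu$ in their span with $\e_k^T\bu=0$. By Lemma \ref{lem:lift},
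\begin{align*}
\norm{(\bar\A-s\I)\bar\Q\bu}=\norm{(\T-s\I)\bu}\le\tau+\norm{\T-\hat\T}.
\end{align*}
So some eigenvalue of $\A$ is within $2\tau+\norm{\T-\hat\T}+30k^2\gamma\le\eta$ of both $s$ and $t$, as claimed. With \eqref{eq:Lp}, this shows that
\begin{align}\label{eq:osc}
|g(s)-g(t)|\le2h\quad\text{for }s,t\in\Sigma,\ |s-t|\le\tau,\qquad\text{where }h=\min\{(\omega+\tau L_p)/2,\ \delta_k\}.
\end{align}

\noindent\textbf{Splitting off a Lipschitz part.}
For real $t$ define
\begin{align*}
\psi_0(t)=h+\min_{s\in\Sigma}\big(g(s)+2\delta_k|t-s|/\tau\big),
\end{align*}
and let $\psi$ be $\psi_0$ clipped to the range $[-(\delta_k-h),\delta_k-h]$. Both functions are $(2/\tau)$-Lipschitz.

Fix $t\in\Sigma$. Taking $s=t$ gives $\psi_0(t)\le g(t)+h$. Every term of the minimum is at least $g(t)-2h$, by \eqref{eq:osc} if $|s-t|\le\tau$ and by $|g|\le\delta_k$ otherwise. So $\psi_0(t)\in[g(t)-h,g(t)+h]$. This interval meets the clipping range, so it also contains $\psi(t)$. Thus $|g-\psi|\le h$ on $\Sigma$.

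Now write $g=\psi+(g-\psi)$ in the first vector of \eqref{eq:reduced}. The part from $g-\psi$ has norm at most $(1+\sqrt k)h$. In the part from $\psi$, replacing $\hat\T$ by $\T$ makes a negligible change, by \eqref{eq:lip}. Lemma \ref{lem:key} then bounds it by $2(\delta_k-h)$ plus a negligible term. Up to negligible terms, the total is
\begin{align*}
2\delta_k+(\sqrt k-1)h\le2\delta_k+(\sqrt k-1)\min\{\omega/2,\delta_k\}+\sqrt k\,\tau L_p/2.
\end{align*}
The last term equals $\epsilon/2$, which proves \eqref{eq:main-a}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Take $\bar\A$ from Lemma \ref{lem:lift}. It does not depend on $f$ or $j$. Let $\Q_j,\V_j,\bar\Q_j$ be the first $j$ columns of $\Q,\V,\bar\Q$, and let $\T_j$ be the leading $j\times j$ block of $\T$. By triangularity, $\V_j$ is the matrix $\V$ of the $j$-step run. Put $\ba=f(\A)\q_1$ and $\z=f(\T_j)\e_1$. All the eigenvalues involved lie in $\cI$, where $f$ is $(1/\eta)$-Lipschitz.

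By Lemma \ref{lem:post} and \eqref{eq:lip}, the computed error differs negligibly from $\ba-\Q_j\z$. Exact Lanczos on $\bar\A$ and $\e_1\otimes\q_1$ returns $\bar\Q_j\z$. By \eqref{eq:lip}, its error differs negligibly from $\e_1\otimes\ba-\bar\Q_j\z$, and
\begin{align*}
\norm{\e_1\otimes\ba-\bar\Q_j\z}^2=\norm{\ba}^2+\norm{\z}^2-2\ba^T\V_j\z.
\end{align*}
By Lemma \ref{lem:key} with $g=f$, this differs negligibly from $\norm{\ba-\Q_j\z}^2$. Since $|s-t|\le|s^2-t^2|^{1/2}$ for $s,t\ge0$, the two error norms differ by at most $\epsilon$ once $c$ is large enough.

Finally, let $\bv R$ be the plane rotation taking $\e_1\otimes\q_1$ to $\bar\x$. Then $\norm{\bv R-\I}=\norm{\q_1-\x}$ is negligible. Passing to the matrix $\bv R\bar\A\bv R^T$ and the starting vector $\bar\x$ preserves the exact error norms, and this matrix is within $\eta$ of $\I_{k+1}\otimes\A$.
\end{proof}

\section{Lower bound}

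For Theorem \ref{thm:lb} we build a run in which alternate Lanczos vectors share a large common component, while $f(\T)\e_1$ is spread evenly over all iterations.

\subsection{Hard instance construction}

Let $m$ be a power of two with $\sqrt{k/2}\le m\le\sqrt{2k}$. Define the symmetric tridiagonal $\T_*\in\R^{k\times k}$ by
\begin{align}\label{eq:Tstar}
\z^T\T_*\z=-(z_1/m-z_2)^2-\sum_{j=2}^{k-1}(z_j-z_{j+1})^2.
\end{align}
Its diagonal is $(\alpha_1,\ldots,\alpha_k)=(-m^{-2},-2,\ldots,-2,-1)$ and its off-diagonal is $(\beta_2,\ldots,\beta_k)=(m^{-1},1,\ldots,1)$. Set $\beta_1=\beta_{k+1}=0$. The spectrum lies in $[-4,0]$, and $\ph=(m,1,\ldots,1)^T$ is a null vector. If $z_1=0$, Cauchy--Schwarz gives $-\z^T\T_*\z\ge\max_jz_j^2/k\ge\norm{\z}^2/k^2$. So the other $k-1$ eigenvalues are at most $-1/k^2$.

Let $\bv K\in\R^{2\times k}$ have columns alternating between $(1,0)^T$ and $(0,1)^T$. Let $\bv J$ be the $k\times k$ all-ones matrix, let $\mu=2^{\ell+3}$, and set
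\begin{align*}
\A=\begin{bmatrix}
\bv0&\bv K\T_*&\bv0&\bv0\\
\T_*\bv K^T&\mu\bv J&-\mu\bv J&\T_*\\
\bv0&-\mu\bv J&\mu\bv J&\T_*\\
\bv0&\T_*&\T_*&-\T_*
\end{bmatrix},\qquad
\Q_*=\frac12\begin{bmatrix}\bv K\\\I\\\I\\\I\end{bmatrix},\qquad\x=\Q_*\e_1.
\end{align*}
Column $j$ of $\bv K\T_*$ has the entries $\alpha_j$ and $\beta_j+\beta_{j+1}$, which are representable and at most $2$ in magnitude. Each column of $\Q_*$ has four entries equal to $1/2$, and consecutive columns have disjoint supports. The large norm of $\A$ plays no role, since the example can be rescaled by a power of two.

\subsection{Main argument}

\begin{claim}\label{claim:run}
In the arithmetic of Theorem \ref{thm:lb}, Algorithm \ref{alg:lanczos} computes exactly $\Q_*$ and $\T_*$.
\end{claim}
\begin{proof}
Write $\q_j=\Q_*\e_j$. The normalization of $\x$ is exact. Consider the computed product $\A\q_j$. Each row of the first block has a single nonzero term, so that block is $\bv K\T_*\e_j/2$. In row $i$ of the other three blocks, the terms that can be nonzero are, in order,
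\begin{align*}
(s,\ \mu/2,\ -\mu/2,\ t),\qquad(-\mu/2,\ \mu/2,\ t),\qquad(t,\ t,\ -t),
\end{align*}
where $t=(\T_*)_{ij}/2$ and $|s|\le1$. The floating point neighbors of $\mu/2=2^{\ell+2}$ are at distance at least $4$, so $s+\mu/2$ rounds to $\mu/2$. All three sums therefore evaluate to $t$, and the computed product is
\begin{align*}
\Q_*\T_*\e_j=\beta_j\q_{j-1}+\alpha_j\q_j+\beta_{j+1}\q_{j+1}.
\end{align*}
The rest of the iteration is exact. Subtracting $\beta_j\q_{j-1}$ leaves a vector whose nonzero entries are signed powers of two. The inner product with $\q_j$ adds four copies of $\alpha_j/4$. The next subtraction leaves $\beta_{j+1}\q_{j+1}$, whose squared norm adds four copies of $\beta_{j+1}^2/4$. For $j<k$, the square root and division are exact because $\beta_{j+1}$ is a power of two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Let $f$ be the indicator of $[-1/(2k^2),\infty)$. Then $f(\T_*)\e_1=m\ph/(m^2+k-1)$. The two entries of $\bv K\ph$ sum to at least $k$, so $\norm{\Q_*\ph}\ge k/(2\sqrt2)$. As $m+k/m\le3\sqrt{k/2}$,
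\begin{align*}
\norm{\Q_*f(\T_*)\e_1}\ge\frac{1}{m+k/m}\cdot\frac{k}{2\sqrt2}\ge\frac{\sqrt k}{6}.
\end{align*}
By Claim \ref{claim:run}, Lemma \ref{lem:post} applies with $\Q=\Q_*$, $\T=\T_*$, and $\xi=k^{O(1)}2^{-\ell}$. For large $c$, $f$ is $2k^2$-Lipschitz on $\Lambda(\T_*)\cup\Lambda(\hat\T)$. By \eqref{eq:lip}, $\norm{\y-\Q_*f(\T_*)\e_1}=O(k^{5/2}\xi)\le1$. Since $\norm{f(\A)\x}\le1$, the theorem follows.
\end{proof}

\subsection{The rounding term}

The same tridiagonal matrix shows that Corollary \ref{cor:explicit} is tight in our model.

\begin{claim}\label{claim:rounding}
For $k\ge4$ and all sufficiently small $\mach=2^{-\ell}$, there are a run obeying Requirements \ref{req1} and \ref{req2} with $\Lambda(\A)\cup\Lambda(\T)\subseteq[-4,0]$, and a polynomial $p$ of degree $<k$ with $|p|\le4$ on $[-4,0]$, such that $\norm{p(\A)\q_1-\X p(\T)\e_1}=\Omega(k^{5/2}\gamma)$ for both $\X=\Q$ and $\X=\V$.
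\end{claim}
\begin{proof}
Take $\A=\T_*\oplus0$ of order $n=k+1$ and $\x=\e_1$. Let $\gamma_0=\Theta(\gamma)$ be the largest power of two not exceeding $n^{3/2}\mach$. Let each product with $\A$ after the first have error $\gamma_0\e_n$, as Requirement \ref{req2} permits, and round all other operations to nearest. Put $d_j=\binom{j-1}{2}$, so that $d_1=d_2=0$ and $d_{j+1}=2d_j-d_{j-1}+1$. By induction, $\tilde\q_j=\e_j+\gamma_0d_j\e_n$ for $j\le k$, and $\T=\T_*$. Indeed, the vector updates are exact, and the contribution $O(k^4\gamma_0^2)$ of the last coordinate to the inner products defining $\T$ is rounded away. For fixed $k$, both $\Q$ and $\V$ equal $[\tilde\q_1,\ldots,\tilde\q_k]+O(\gamma_0^2)$.

Let $U_i$ denote the Chebyshev polynomial of the second kind evaluated at $1+t/2$, with $U_{-1}=0$. By the three-term recurrence, the polynomials $p_j(t)=mtU_{j-2}+(U_{j-2}-U_{j-3})/m$ satisfy $p_j(\T_*)\e_1=\e_j$ for $2\le j\le k$. Since $tU_i=U_{i+1}-2U_i+U_{i-1}$, telescoping gives
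\begin{align*}
p:=\frac1m\Big(\sum_{j=2}^{k-1}p_j+\frac{p_k}{2}\Big)=\frac{U_{k-1}-U_{k-3}}{2}-1+\frac{U_{k-2}+U_{k-3}}{2m^2}.
\end{align*}
The first fraction is a Chebyshev polynomial of the first kind, and $|U_i|\le i+1$ on $[-4,0]$. So $|p|\le2+k/m^2\le4$ there. The last coordinate of $p(\A)\q_1$ is zero, while that of $\X p(\T)\e_1$ is at least $\gamma_0\binom{k-1}{3}/m-O(\gamma_0^2)$.
\end{proof}

\section{Applications}

Both corollaries below concern the unmodified algorithm.

\subsection{H\"older continuous functions}

\begin{corollary}\label{cor:holder}
Let $0<a\le1$ and $0<r\le\norm{\A}$. Suppose that $|f|\le C$ and $|f(s)-f(t)|\le C(|s-t|/r)^a$ on $[\lmin-r,\lmax+r]$. Then $O\big(\log(n\norm{\A}/r)+a^{-1}\log(2k/\epsilon)\big)$ bits of precision suffice for
\begin{align*}
\norm{f(\A)\x-\y}\le\Big(2\min_{\deg p<k}\ \max_{[\lmin,\lmax]}|f-p|+\epsilon C\Big)\norm{\x}.
\end{align*}
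\end{corollary}
\begin{proof}
Take $\eta=\frac r2\big(\epsilon/(6\sqrt k)\big)^{1/a}$, so that $\omega\le\epsilon C/(6\sqrt k)$. The nondecreasing affine map from $\cI$ onto $[\lmin,\lmax]$ moves each point by at most $\eta$. Composing the optimal polynomial with it shows that $\delta_k$ exceeds the displayed minimum by at most $\epsilon C/6$. Now apply \eqref{eq:main-a} with $\epsilon/2$.
\end{proof}

\subsection{Inverses, fractional powers, and logarithms}

A Stieltjes function has the form $\int_0^\infty(t+s)^{-1}d\sigma(s)$ for a positive measure $\sigma$ with $\int_0^\infty(1+s)^{-1}d\sigma(s)<\infty$. Suppose $f(t)$ or $f(t)/t$ is Stieltjes, as holds for $1/t$, $t^{\pm1/2}$, and $\log(1+t)$. Chen and Persson \cite[Theorem 1]{CP26} proved that, on a positive definite matrix with condition number $\kappa$, the error of exact Lanczos is at most $\frac12(\kappa^{1/2}+\kappa^{-1/2})$ times that of the best vector in the Krylov subspace. The same constant appears in finite precision.

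\begin{corollary}
For such $f$, let $\A$ be positive definite, $\eta\le\lmin/2$, $C=\max_{\cI}|f|$, and $\bar\kappa=(\lmax+\eta)/(\lmin-\eta)$. With $cB$ bits of precision,
\begin{align*}
\norm{f(\A)\x-\y}\le\Big(\frac{\bar\kappa^{1/2}+\bar\kappa^{-1/2}}{2}\ \min_{\deg p<k}\ \max_{\bigcup_i[\lambda_i(\A)-\eta,\,\lambda_i(\A)+\eta]}|f-p|+\epsilon C\Big)\norm{\x}.
\end{align*}
\end{corollary}
\begin{proof}
The integral representation gives $|f'(t)|\le f(t)/t\le C/\eta$ on $\cI$, so Theorem \ref{thm:transfer} applies. The eigenvalues of $\bar\A$ lie in the displayed union, and its condition number is at most $\bar\kappa$. Apply the result of \cite{CP26} to $\bar\A$ and $\bar\x$.
\end{proof}

\section{Conclusions and future work}

The factor $7k$ in \eqref{eq:mms} can be lowered to $2$ for H\"older continuous functions, and for all bounded functions if the output is swept. For the standard output and arbitrary bounded functions the right factor is $\Theta(\sqrt k)$.

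We have not optimized the constant $c$ in the number of bits. We also do not know the best power of $k$ in the rounding term of Lemma \ref{lem:key}. Replacing $k^{3/2}$ there by $k^{1/2}$ would match what Lemma \ref{lem:V} gives for the sweep.

\appendix

\section{Stability of post-processing}\label{app:post}

\begin{proof}[Proof of Lemma \ref{lem:post}]
Let $\xi_0=c_2k^4\mach$ for a sufficiently large constant $c_2$. By the analysis in \cite[Appendix A.1]{MMS18}, the algorithm of \cite{GE95} uses $O(k^2\log(k/\xi_0)+k\log^2(k/\xi_0))$ operations and returns $\tilde{\bv Z}$ and a diagonal $\bv\Theta$ with
\begin{align*}
\norm{\tilde{\bv Z}\bv\Theta\tilde{\bv Z}^T-\T}\le\xi_0\norm{\T},\qquad\norm{\tilde{\bv Z}^T\tilde{\bv Z}-\I}\le\xi_0.
\end{align*}
The orthogonal polar factor $\bv Z$ of $\tilde{\bv Z}$ has $\norm{\bv Z-\tilde{\bv Z}}\le\xi_0$, and $\norm{\bv\Theta}\le3\norm{\T}$. Set $\hat\T=\bv Z\bv\Theta\bv Z^T$. Then $\norm{\hat\T-\T}_F=O(\sqrt k\,\xi_0\norm{\T})$. The computed value $\z$ of $\tilde{\bv Z}f(\bv\Theta)\tilde{\bv Z}^T\e_1$ is within $O(\xi_0\norm{f(\hat\T)})$ of $f(\hat\T)\e_1$. This needs no regularity of $f$, which is evaluated at the exact eigenvalues of $\hat\T$.

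The computed sum $\sum_jz_j\tilde\q_j$ is within $O(k\mach+\nu)\sqrt k\norm{\z}$ of $\Q\z$. An exact step of the sweep is $\w\mapsto\bP_j\w+z_j\q_j$. Its two terms are orthogonal, so every exact iterate has norm at most $\norm{\z}$. A computed step, using $\tilde\q_j$, differs from the exact map by $O(\nu)(\norm{\w}+|z_j|)$, and $\bP_j$ does not amplify earlier errors. The final error is thus at most $2\big((1+O(\nu))^k-1\big)\norm{\z}=O(k\nu\norm{\z})$. Scaling by the computed $\norm{\x}$ adds relative error $O(n\mach)$. Since $\norm{\Q}\le\sqrt k$ and $\norm{\V}\le1$, these errors sum to $O(\xi\norm{f(\hat\T)})$.
\end{proof}

\section{Other omitted proofs}\label{app:lift}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
The construction is from \cite{Che26}. Put $\bv s=\W\br$ and $\bv H=\W\N\W$, so $\norm{\bv H}_F\le8k\gamma$. By \eqref{eq:W}, $\T\bS-\bS\T=\bv s\e_k^T+\bv H$. Define
\begin{align*}
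\bar\Q=\begin{bmatrix}\V\\\V\bS\\\vdots\\\V\bS^k\end{bmatrix},\qquad
\bar\bb=\begin{bmatrix}\hat\bb\\\V\bv s\\\vdots\\\V\bS^{k-1}\bv s\end{bmatrix}.
\end{align*}
Since $\bS\e_1=\bv0$, we have $\bar\Q\e_1=\e_1\otimes\q_1$. Since $\bS^k=\bv0$, \eqref{eq:iso} telescopes to $\sum_{j<k}(\V\bS^j)^T\V\bS^j=\I$. Hence $\bar\Q^T\bar\Q=\I$, and
\begin{align*}
\bar\Q^T\bar\bb=\V^T\hat\bb+\bS^T\bv s=\W^T\br-(\I-\bS^T\bS)\br+\bS^T(\I-\bS)\br=\bv0.
\end{align*}
For $0\le j\le k$,
\begin{align*}
\A\V\bS^j-\V\bS^j\T=(\hat\bb\e_k^T+\bG)\bS^j+\sum_{l<j}\V\bS^{j-1-l}(\bv s\e_k^T+\bv H)\bS^l.
\end{align*}
As $\e_k^T\bS=\bv0$, this says that $(\I\otimes\A)\bar\Q-\bar\Q\T=\bar\bb\e_k^T+\bar\E$, where block $j$ of $\bar\E$ is $\bG\bS^j+\sum_{l<j}\V\bS^{j-1-l}\bv H\bS^l$. The stacked terms $\bG\bS^j$ have Frobenius norm at most $\sqrt k\norm{\bG}_F\le7k\gamma$. For each of the $k$ values of $l$, the remaining nonzero terms stack to a submatrix of $\bar\Q\bv H\bS^l$. So $\norm{\bar\E}_F\le7k\gamma+8k^2\gamma\le15k^2\gamma$.

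The matrix $\bar\Q^T\bar\E=\bar\Q^T(\I\otimes\A)\bar\Q-\T$ is symmetric. Therefore $\bv\Delta=\bar\E\bar\Q^T+\bar\Q\bar\E^T(\I-\bar\Q\bar\Q^T)$ is symmetric, with $\bv\Delta\bar\Q=\bar\E$ and $\norm{\bv\Delta}_F\le30k^2\gamma$. Take $\bar\A=\I\otimes\A-\bv\Delta$.
\end{proof}

\end{document}
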